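\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textsc{Step} #1.}

\begin{document}

\title[A maximum principle for polymers under area tilts]
{A Maximum Principle and Tightness for Brownian Polymers under Geometric Area Tilts}
\author{Claude}
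\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Caputo, Ioffe and Wachtel that ordered Brownian paths above a wall, under geometrically growing area tilts, are tight and have Brownian-Gibbs limits. One log-concavity inequality bounds the fluctuations of the paths and yields a maximum principle for their means. The proof of tightness uses no prior confinement estimate, no stochastic domination, no resampling and no heat kernel bounds.
\end{abstract}

\maketitle

\section{Introduction, Notation and Results}

\subsection{\bf Area-tilted ensembles and log-concavity}
Ordered Brownian polymers under geometric area tilts were proposed in \cite{CIW18} as a model for the level lines of a Solid-On-Solid surface above a wall. The basic existence result is due to Caputo, Ioffe and Wachtel \cite{CIW19}: the top paths remain tight as the number of paths and the time span grow, and the limits are non-intersecting Brownian-Gibbs ensembles. The purpose of this paper is to give a simpler proof.

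The original proof has two layers. The first is the confinement theorem of \cite{CIW18}, which rests on stochastic domination, Brownian scaling and estimates for a single polymer above a curved floor. The second adapts the resampling scheme of Corwin and Hammond \cite{CH}, with acceptance probabilities bounded through heat kernel estimates in a Weyl chamber. Later work builds on this construction. Convergence under free boundary conditions was proved in \cite{DLZ,CG}, Gibbs states were classified in \cite{CG,BCG}, and decay of correlations was studied in \cite{CG,GW}. For random walk versions see \cite{Serio,HKS}.

The closest precedent for our method is the work of Wu \cite{Wu}. She observed that many line ensembles are log-concave perturbations of Brownian motions, so that their \emph{centered} paths have a Brownian modulus of continuity. The underlying Gaussian comparisons go back to \cite{BL,Harge}, and further applications appear in \cite{DS,HY}. Lemma~\ref{lem:fluct} below is a version of Wu's estimate. It says nothing about the means, which in our model are not explicit and carry the whole problem of confinement.

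The new point is that the same inequality controls the means. It forces the mean of the $k$-th path to be approximately convex wherever it is well above the mean of the next path. A maximum principle then shows that the means are bounded and equicontinuous, and this replaces both layers of the original proof. Summing over the paths the increments of a maximum taken relative to a barrier is an idea from \cite{CIW18}; here it is applied to deterministic functions.

\subsection{\bf Organization of the paper}
Subsections~\ref{sub:model} and \ref{sub:results} contain the definitions and the statements. Tightness is proved in Section~\ref{sec:tight}, using only the Cameron--Martin formula and the log-concavity of Gaussian and Lebesgue measures. Section~\ref{sec:limit} treats the limiting ensembles and ends with some further directions.

\subsection{\bf Polymer measures}\label{sub:model}
Fix $a>0$ and $\lambda>1$, and set $\rho_i=a\lambda^{i-1}$. Let
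\[
\bbA_n^+(M)=\{x\in\bbR^n: M>x_1>\dots>x_n>0\},\qquad \bbA_n^+=\bbA_n^+(\infty),
\]
and let $\bar\bbA_n^+$ be the closure of $\bbA_n^+$. For an interval $J=[\ell,r]$ define
\[
K=\{X\in\sfC(J;\bbR^n): X(t)\in\bbA_n^+\ \text{for all }t\in J\},\qquad
\calA(X)=\sum_{i=1}^n\rho_i\int_J X_i(t)\,\dd t .
\]
Thus $K$ is an open convex cone and $\calA$ is linear. We put $X_{n+1}\equiv0$.

Let $\mathbf\Gamma^{x,y}_{n;\ell,r}$ be the law of $n$ independent Brownian bridges on $J$ from $x$ to $y$. The polymer measures have the form
\begin{equation}\label{eq:model}
\bbP(\dd X)=\frac1{\mathcal Z}\,\1_K(X)\,\e^{-\calA(X)}\,\mathbf B(\dd X).
\end{equation}
The \emph{pinned} measure $\bbP^{x,y}_{n;\ell,r}$, where $x,y\in\bbA_n^+$, corresponds to $\mathbf B=\mathbf\Gamma^{x,y}_{n;\ell,r}$. For the \emph{free} measure $\bbP_{n;\ell,r}$, $\mathbf B$ is the $\sigma$-finite law of $x+W$, where $x$ is distributed by Lebesgue measure on $\bbR^n$ and $W$ is a Brownian motion in $\bbR^n$ with $W(\ell)=0$. The \emph{zero boundary} measure $\bbP^0_{n;\ell,r}$ is by definition the weak limit of $\bbP^{x,y}_{n;\ell,r}$ as $x,y\to0$; see \cite[Section~1.4]{CIW19}.

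Given a continuous $f\ge0$ with $f(\ell)<x_n$ and $f(r)<y_n$, we write $\bbP^{x,y}_{n;\ell,r}[\,\cdot\,|f]$ for the pinned measure conditioned on $X_n>f$ on $J$.

\subsection{\bf Tightness and limiting ensembles}\label{sub:results}
The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.3]{CIW19}}]\label{thm:tight}
Let $k\in\bbN$ and $\gamma>0$. The laws of $(X_1,\dots,X_k)$, restricted to $[-\gamma,\gamma]$, under the measures
\[
\bbP_{n;\ell,r}\ \text{ and }\ \bbP^0_{n;\ell,r},\qquad n>k,\quad [\ell,r]\supseteq[-\gamma,\gamma],
\]
form a tight family on $\sfC([-\gamma,\gamma];\bar\bbA_k^+)$.
\end{theorem}

The argument written in \cite{CIW19} keeps a fixed margin between $[-\gamma,\gamma]$ and the endpoints $\ell,r$. Ours needs none.

Let $\Omega$ be the space of sequences $X_1\ge X_2\ge\dots\ge0$ of continuous functions on $\bbR$, with locally uniform convergence of each path. A polymer measure is regarded as a measure on $\Omega$ by continuing the paths as constants outside $J$ and setting $X_i\equiv0$ for $i>n$. Let $\calL$ be the set of all weak limits of free or zero boundary measures along sequences with $n,-\ell,r\to\infty$. By Theorem~\ref{thm:tight}, every such sequence has a convergent subsequence.

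A measure on $\Omega$ is \emph{Brownian-Gibbs} if the following holds for all $k$ and $s<t$. Given all $X_i(u)$ with $i>k$ or $u\notin(s,t)$, the conditional law of $(X_1,\dots,X_k)$ on $[s,t]$ is $\bbP^{x,y}_{k;s,t}[\,\cdot\,|X_{k+1}]$, where $x=(X_i(s))_{i\le k}$ and $y=(X_i(t))_{i\le k}$.

\begin{theorem}[{cf.\ \cite[Theorem 1.4]{CIW19}}]\label{thm:limit}
There is $C=C(a,\lambda)$ such that the following hold for every $\bbP\in\calL$.
\begin{enumerate}
\item $\bbP$ is Brownian-Gibbs.
\item Almost surely, $X_1(t)>X_2(t)>\dots>0$ for all $t\in\bbR$.
\item For every $k$ and every compact interval $I$,
\[
\bbE\max_I X_k\le C\lambda^{-k/3}\log\big(2+\lambda^{2k/3}|I|\big).
\]
In particular, for every $\gamma>0$ there is $C(\gamma)$ such that, for all $k$ and $M>0$,
\begin{equation}\label{eq:max}
\bbP\Big(\max_{[-\gamma,\gamma]}X_k>k\,\lambda^{-(k-1)/3}M\Big)\le \frac{C(\gamma)}M .
\end{equation}
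\item For all $k\in\bbN$ and $M,\gamma>0$ there is $\beta=\beta(k,M,\gamma)>0$, not depending on $\bbP$, such that every event $E$ determined by $X_1,\dots,X_k$ on $(-\gamma,\gamma)$ satisfies
\[
\bbP(E)\le\frac CM+\frac1\beta\sup_{x,y\in\bbA_k^+(M)}\mathbf\Gamma^{x,y}_{k;-\gamma,\gamma}(E).
\]
\end{enumerate}
\end{theorem}

Item (3) corrects the arXiv version of \cite{CIW19}, where \eqref{eq:max} is stated without the factor $k$. That statement cannot hold with a constant uniform in $k$, as we show in Proposition~\ref{prop:sharp}. For maximal estimates with a logarithmic correction see also \cite{CG}.

\begin{theorem}[{\cite[Theorem 1.5]{CIW19}}]\label{thm:zero}
As $n,-\ell,r\to\infty$, the measures $\bbP^0_{n;\ell,r}$ converge to a time stationary limit.
\end{theorem}

This last consequence is included for completeness. Its derivation follows the monotonicity argument of \cite{CIW19}, and it is the only place where stochastic domination appears.

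\section{Tightness of the top paths}\label{sec:tight}
Throughout this section $\bbP$ is a free or pinned measure with $n$ paths on an interval $J=[\ell,r]$ of length at least $\gamma$. Constants $C$ depend only on $a,\lambda,\gamma$. Write
\[
m_k(t)=\bbE X_k(t),\qquad \hat X_k=X_k-m_k .
\]
We first prove an inequality for translates of $K$. We then apply it to the fluctuations $\hat X_k$ and to the means $m_k$.

\subsection{\bf Translates of the cone}
Let $\nu=\mathcal Z^{-1}\e^{-\calA}\mathbf B$, so that $\bbP$ is the restriction of $\nu$ to $K$. Since $\calA$ is linear, in the pinned case $\nu$ is a multiple of a Gaussian measure. In the free case it is a multiple of the law of $x+W$ under $\e^{-\calA(x)}\dd x\,\pi(\dd W)$, where $\pi$ is Gaussian, and on $K$ we have $x\in(0,\infty)^n$. In both cases it follows that $\mathcal Z<\infty$, that $\bbE\|X\|_\infty<\infty$, and that the increments of $X$ have all exponential moments. In particular $m=(m_1,\dots,m_n)$ is continuous.

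We use two classical facts.
\begin{itemize}
\item Borell \cite{Borell}: a Gaussian measure $\pi$ on a separable Banach space satisfies $\pi(\theta A+(1-\theta)B)\ge\pi(A)^\theta\pi(B)^{1-\theta}$ for open sets $A,B$ and $\theta\in(0,1)$.
\item Pr\'ekopa \cite{Prekopa}: integrating a log-concave function on $\bbR^d$ over some of its variables gives a log-concave function of the others.
\end{itemize}
They show that, for any open convex $D\subset\bbR\times\sfC(J;\bbR^n)$ whose sections $D_u=\{X:(u,X)\in D\}$ have finite measure,
\begin{equation}\label{eq:lc}
u\mapsto\nu(D_u)\quad\text{is log-concave.}
\end{equation}
In the pinned case this is Borell's inequality. In the free case that inequality makes $\e^{-\calA(x)}\pi(D_u-x)$ log-concave in $(u,x)$, and we integrate over $x$.

A \emph{shift} is a continuous piecewise linear function $h:J\to\bbR^n$. In the pinned case we also require $h(\ell)=h(r)=0$. Set
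\[
\ip hX=\sum_i\int_J h_i'\,\dd X_i,\qquad H_h(X)=\ip hX+\tfrac12\ip hh+\calA(h).
\]
Here $\ip hX$ is just a finite linear combination of increments of $X$. The Cameron--Martin formula, together with translation invariance of $\dd x$ in the free case, gives
\begin{equation}\label{eq:CM}
\nu(D+h)=\bbE\big[\e^{-H_h(X)};D\big]\qquad\text{for Borel }D\subset K .
\end{equation}

\begin{lemma}\label{lem:key}
For every shift $h$,
\begin{equation}\label{eq:key}
\nu(K+h)\le \e^{-\ip hm-\calA(h)} .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:CM}, the function $\psi(u)=\log\nu(K+uh)$ is finite and smooth, with $\psi(0)=0$ and $\psi'(0)=-\ip hm-\calA(h)$. By \eqref{eq:lc} it is concave. Hence $\psi(1)\le\psi'(0)$.
\end{proof}

\subsection{\bf Control of fluctuations}
For a compact interval $I$, let $\omega_I(f,\delta)$ be the maximum of $|f(t)-f(s)|$ over $s,t\in I$ with $|t-s|\le\delta$.

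\begin{lemma}\label{lem:fluct}
There is a universal constant $\kappa\ge1$ such that, for all $k$, all $I\subset J$ and $0<\delta\le|I|$,
\[
\bbE\,\omega_I(\hat X_k,\delta)\le\kappa\sqrt{\delta\log(\e|I|/\delta)} .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:CM}, inequality \eqref{eq:key} says that $\bbE\,\e^{-\ip h{\hat X}}\le\e^{\ip hh/2}$. Fix $s<t$ and $\theta\in\bbR$, and let $h_i=0$ for $i\ne k$ and $h_k(\ell)=0$. Take $h_k'=-\theta\1_{[s,t]}$ in the free case. In the pinned case, where $\hat X(\ell)=\hat X(r)=0$, take $h_k'=-\theta(\1_{[s,t]}-\frac{t-s}{r-\ell})$. Either way we obtain
\[
\bbE\,\e^{\theta(\hat X_k(t)-\hat X_k(s))}\le\e^{\theta^2(t-s)/2}.
\]
The rest is dyadic chaining. Cut $I$ into $2^j$ equal pieces, and let $\Delta_j$ be the largest absolute increment of $\hat X_k$ across a piece. The last display gives $\bbE\Delta_j\le(2^{1-j}|I|\log2^{j+1})^{1/2}$. If $2^{-p-1}|I|<\delta\le2^{-p}|I|$, then $\omega_I(\hat X_k,\delta)\le2\sum_{j\ge p}\Delta_j$, and the claim follows.
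\end{proof}

\subsection{\bf A maximum principle for the means}
Suppose that $m_k$ has a peak at height $d$ above $m_{k+1}$. On a time scale that is a small multiple of $d^2$, fluctuations are too small to close this gap. There is then room to push $X_k$ down, and Lemma~\ref{lem:key} limits the energy that can be gained in this way.

\begin{lemma}\label{lem:mp}
Let $g(t)=c+b|t-s|$, with $b,c\ge0$ and $s\in J$, and set
\[
\xi_j=\max_J\,(m_j-g)_+,\qquad U_j=\{t\in J:m_j(t)>g(t)\}.
\]
Let $k\le n$. If $b>0$, assume that $s\notin U_k$. In the pinned case, assume that $\ell,r\notin U_k$. Then
\[
\xi_k-\xi_{k+1}\le C\min\big\{\lambda^{-k/3},\,|U_k|^{1/2}\big\}.
\]
\end{lemma}

\begin{proof}
Write $\xi_k-\xi_{k+1}=2d$; we may assume $d>0$. Let $f=m_k-g$, and choose $t\in J$ with $f(t)=\xi_k$. Put $\tau_0=(d/(6\kappa))^2$, and let $\tau$ be the largest number in $(0,\tau_0]$ such that
\[
f\ge\xi_k-d\quad\text{on}\quad I=[t_-,t_+]:=[t-\tau,t+\tau]\cap J .
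\]
Then $I\subset U_k$, and $m_k-m_{k+1}\ge d$ on $I$. Let $\phi(u)=(1-|u-t|/\tau)_+$ for $u\in J$. Since $\phi$ vanishes outside $U_k$, setting $h_k=\phi$ and $h_i=0$ for $i\ne k$ defines a shift. We bound
\[
Q:=\ip hm+\calA(h)=\int_I\phi'\,\dd m_k+\rho_k\int_I\phi
\]
from both sides.

\step1 We have $\int_I\phi'\,\dd g\ge0$. This is clear if $b=0$. Otherwise $I$ lies strictly to one side of $s$, say to the right. Then $t_->\ell$, so $\phi(t_-)=0$ and the integral equals $b\phi(t_+)\ge0$. Since also $\int_I\phi\ge|I|/2$,
\begin{equation}\label{eq:Qlow}
Q\ge\frac{f(t)-f(t_-)}\tau+\frac{f(t)-f(t_+)}\tau+\frac{\rho_k|I|}2 .
\end{equation}
The first two terms are non-negative, so $Q>0$.

\step2 Let $G=\min_I(X_k-X_{k+1})$. Since $\bbE\hat X(t)=0$, Lemma~\ref{lem:fluct} with $\delta=|I|\le2\tau_0$ gives
\[
\bbE G\ge d-2\kappa\sqrt{2\tau_0}\ge d/2 .
\]
On the other hand, if $X\in K$ and $G>u\ge0$, then $X-uh\in K$. By Lemma~\ref{lem:key},
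\[
\bbP(G>u)\le\nu(K+uh)\le\e^{-uQ}.
\]
Integrating over $u$ gives $\bbE G\le1/Q$. Hence
\begin{equation}\label{eq:Qup}
Q\le2/d .
\end{equation}

\step3 If $\tau<\tau_0$, then by maximality $f=\xi_k-d$ at one of the points $t_\pm$. So \eqref{eq:Qlow} gives $Q\ge d/\tau>36/d$, contradicting \eqref{eq:Qup}. Thus $\tau=\tau_0$, and $|I|\ge\min\{\tau_0,\gamma\}$. Now \eqref{eq:Qlow} and \eqref{eq:Qup} give $\rho_k\,d\min\{\tau_0,\gamma\}\le4$, so that
\[
d\le C\big(\rho_k^{-1/3}+\rho_k^{-1}\big)\le C\lambda^{-k/3}.
\]
In particular $\tau_0\le C$, and therefore $d^2\le C\min\{\tau_0,\gamma\}\le C|I|\le C|U_k|$.
\end{proof}

\subsection{\bf Proof of Theorem~\ref{thm:tight}}
Set $\ep=0$ in the free case and $\ep=\max\{x_1,y_1\}$ in the pinned case. We apply Lemma~\ref{lem:mp} to two barriers. Note that $\xi_{n+1}=0$ for both, because $g\ge0$.

First take $g\equiv\ep$. Summing over the indices $k,\dots,n$ gives the confinement bound
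\begin{equation}\label{eq:conf}
\max_J m_k\le\ep+C\lambda^{-k/3}.
\end{equation}

Next fix $k\le n$, $s\in J$ and $b>0$, and take $g(t)=\ep+m_k(s)+b|t-s|$. The hypotheses of the lemma hold for every index $j\ge k$, since $m_j\le m_k$. By \eqref{eq:conf}, any $t\in U_j$ satisfies $b|t-s|\le C\lambda^{-j/3}$. Hence
\[
\xi_k\le C\sum_{j=k}^n|U_j|^{1/2}\le C\sum_{j\ge k}\lambda^{-j/6}b^{-1/2}\le Cb^{-1/2}.
\]
That is, $m_k(t)-m_k(s)\le\ep+b|t-s|+Cb^{-1/2}$ for all $t\in J$. Choosing $b=|t-s|^{-2/3}$, and exchanging the roles of $s$ and $t$, we get
\begin{equation}\label{eq:holder}
|m_k(t)-m_k(s)|\le\ep+C|t-s|^{1/3},\qquad s,t\in J.
\end{equation}

Now let $I=[-\gamma,\gamma]\subset J$. By \eqref{eq:conf}, \eqref{eq:holder} and Lemma~\ref{lem:fluct}, for all $k\le n$ and $0<\delta\le2\gamma$,
\[
\bbE X_k(0)\le\ep+C,\qquad
\bbE\,\omega_I(X_k,\delta)\le\ep+C\delta^{1/3}+\kappa\sqrt{\delta\log(2\e\gamma/\delta)} .
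\]
For the free measure $\ep=0$. Both integrands are non-negative continuous functions of the path, so letting $x,y\to0$ shows that the bounds hold with $\ep=0$ for $\bbP^0_{n;\ell,r}$ too. By Markov's inequality, $X_k(0)$ is tight and $\omega_I(X_k,\delta)\to0$ in probability as $\delta\to0$, uniformly over the family. This is the standard criterion for tightness \cite[Theorem~7.3]{Bil}. \qed

\section{The limiting ensembles}\label{sec:limit}
The set $\calL$ is tight by Theorem~\ref{thm:tight} and closed by a diagonal argument, so it is compact. Fix $\bbP\in\calL$. Approximating zero boundary measures by pinned ones, we can write $\bbP=\lim_j\bbP_j$, where each $\bbP_j$ is free or pinned, $n_j,-\ell_j,r_j\to\infty$ and $\ep_j\to0$. Theorem~\ref{thm:limit} is proved in the next three subsections.

\subsection{\bf Non-intersection}
We separate the paths by lifting the top ones; see \cite{Dau} for a related use of shifts. Call $h\in\Omega$ a \emph{lift} if it has finitely many non-zero components, each piecewise linear with compact support. Then $H_h$ is a continuous function on $\Omega$. If $D\subset\Omega$ is open and $h^1,\dots,h^N$ are lifts for which the sets $D+h^i$ are disjoint, then
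\begin{equation}\label{eq:pack}
\sum_{i=1}^N\bbE\big[\e^{-H_{h^i}};D\big]\le1 .
\end{equation}
For $\bbP_j$ with $j$ large this follows from \eqref{eq:CM}, since $K+h^i\subset K$ and $\nu(K)=1$. It passes to the limit because the integrands are non-negative and lower semicontinuous.

Fix $k$ and a compact interval $I$, and let $G=\min_I(X_k-X_{k+1})$. Let $h$ be a lift whose first $k$ components equal $1$ on $I$ and whose other components vanish. Then $G(X+uh)=G(X)+u$, so \eqref{eq:pack} applies to $D=\{G<1/N\}$ and $h^i=ih/N$. Each $H_{h^i}$ is at most $V=|\ip hX|+\frac12\ip hh+\calA(h)$. Therefore
\[
\bbE[\e^{-V};G=0]\le1/N\qquad\text{for every }N .
\]
Since $V$ is finite, $G>0$ almost surely. This proves (2).

\subsection{\bf Brownian-Gibbs property and absolute continuity}\label{sub:gibbs}
We first recall a standard fact. If $B$ is a Brownian bridge from $0$ to $0$ on $I$, and $f$ is continuous and positive at both ends of $I$, then
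\begin{equation}\label{eq:touch}
\min_I(f+B)\ne0\quad\text{almost surely.}
\end{equation}
Indeed, $B=\zeta\phi+B'$, where $\phi$ is the symmetric tent function on $I$ and $\zeta$ is a Gaussian variable independent of $B'$. Given $B'$, the minimum vanishes for at most one value of $\zeta$.

Fix $k$ and $I=[s,t]$, and let $B_1,\dots,B_k$ be independent bridges of this kind. Given $X\in\Omega$, define $X^B$ by replacing $X_i$ on $I$, for each $i\le k$, by its chord plus $B_i$. Set
\[
\Phi(X)=\1_{\{X_1>\dots>X_{k+1}\text{ on }I\}}\,\e^{-\sum_{i\le k}\rho_i\int_IX_i},\qquad
TF(X)=\mathbf E_B\big[F(X^B)\Phi(X^B)\big],
\]
with the convention that $F\Phi=0$ where $\Phi=0$. Put $Z=T1$, and note that $0\le\Phi(X^B)\le1$.

On the open set $\Omega^*=\{X\in\Omega:\Phi(X)>0\}$ we have $Z>0$, because Brownian bridges have full support. Let $F$ be bounded and continuous on $\Omega$. By \eqref{eq:touch}, applied to each of the $k$ gaps, and by dominated convergence, $TF$ and $Z$ are continuous on $\Omega^*$. So $TF/Z$ is bounded and continuous there, and $\bbP(\Omega^*)=1$ by (2).

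For $j$ large, the Markov property of Brownian bridges gives $\bbE_jF=\bbE_j[TF/Z]$. Letting $j\to\infty$,
\begin{equation}\label{eq:DLR}
\bbE F=\bbE[TF/Z].
\end{equation}
Both sides define probability measures, so \eqref{eq:DLR} holds for all bounded measurable $F$. The function $TF/Z$ depends only on the coordinates that are not resampled, and $T(FF')=F'\,TF$ whenever $F'$ depends only on these coordinates. Thus $TF/Z$ is the conditional expectation of $F$ given them. This proves (1).

For (4), take $I=[-\gamma,\gamma]$ and $F=\1_E$ in \eqref{eq:DLR}. Since $\Phi\le1$,
\[
\bbP(E)\le\bbP\big(X_1(-\gamma)\vee X_1(\gamma)\ge M\big)+\bbP(Z\le\beta)
+\frac1\beta\sup_{x,y\in\bbA_k^+(M)}\mathbf\Gamma^{x,y}_{k;-\gamma,\gamma}(E).
\]
The first term is at most $C/M$ by \eqref{eq:conf}. The second is less than $1/M$ for small $\beta$, since $Z>0$ almost surely. Finally, $Z$ is lower semicontinuous on $\Omega$ by Fatou's lemma, so the sets $\{\bbP\in\calL:\bbP(Z\le\beta)<1/M\}$ are open in $\calL$. They increase to the compact set $\calL$ as $\beta\downarrow0$, so one $\beta$ serves for all $\bbP\in\calL$.

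\subsection{\bf Control of maxima}
Let $\mu=\ep_j+C\lambda^{-k/3}$ be the bound in \eqref{eq:conf} for $\bbP_j$, taken with $\gamma=1$. By \eqref{eq:lc}, the function $u\mapsto\bbP_j(X_k(t)>u)$ is log-concave. It equals $1$ at $u=0$ and is at most $1/\e$ at $u=\e\mu$. Hence it is at most $\e^{1-u/(\e\mu)}$ for all $u\ge0$. By a union bound, the maximum of $X_k$ over any $N$ times has mean at most $\e\mu(2+\log N)$.

Put $\delta=\min\{|I|,\lambda^{-2k/3}\}$, and choose $N=\lceil|I|/\delta\rceil$ times in $I$ such that every point of $I$ is within $\delta$ of one of them. Since $0\le m_k\le\mu$, Lemma~\ref{lem:fluct} gives
\[
\bbE_j\max_IX_k\le\e\mu(2+\log N)+\mu+\kappa\sqrt{\delta\log(\e N)} .
\]
Letting $j\to\infty$ proves (3), and completes the proof of Theorem~\ref{thm:limit}. \qed

\medskip
The next statement is not used elsewhere. It shows that the factor $k$ in \eqref{eq:max} cannot be replaced by a constant.

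\begin{proposition}\label{prop:sharp}
For all $\bbP\in\calL$ and $\gamma>0$, $\lambda^{k/3}\max_{[-\gamma,\gamma]}X_k\to\infty$ in probability as $k\to\infty$.
\end{proposition}

\begin{proof}
Fix $M>0$, and set $\theta=M\lambda^{-k/3}$, $N=\lceil\lambda^{2k/3}/\sqrt k\rceil$ and $\tau=2\gamma/(N+1)$. Let
\[
D=\Big\{\max_{[-\gamma,\gamma]}X_k<\theta,\ \max_{[-\gamma,\gamma]}X_1<k\Big\}.
\]
For $1\le i\le N$ put $t_i=-\gamma+i\tau$. Let $h^i$ be the lift whose first $k$ components equal $\theta(1-|t-t_i|/\tau)_+$ and whose other components vanish. On $D+h^i$, the only grid point at which $X_k\ge\theta$ is $t_i$, so these sets are disjoint. The tents add up to a trapezoid, and therefore, on $D$,
\[
\frac1N\sum_{i=1}^NH_{h^i}\le\frac{2k^2\theta}{N\tau}+\frac{k\theta^2}\tau+\theta\tau\sum_{p\le k}\rho_p=O(\sqrt k).
\]
By \eqref{eq:pack} and Jensen's inequality, $\bbP(D)\le\e^{O(\sqrt k)}/N\to0$. Since $\bbP(\max_{[-\gamma,\gamma]}X_1\ge k)\to0$, the claim follows.
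\end{proof}

\subsection{\bf Proof of Theorem~\ref{thm:zero}}
We need the following comparison from \cite{CH,CIW18}, whose short proof we include. If $x\le x'$ and $y\le y'$ coordinatewise, $f\ge0$, and $F$ is bounded, continuous and non-decreasing, then
\begin{equation}\label{eq:mon}
\bbE^{x,y}_{n;\ell,r}[F]\le\bbE^{x',y'}_{n;\ell,r}[F\,|f].
\end{equation}
In both measures, replace the bridges by their linear interpolations on a dyadic grid, and impose the constraints only at grid points. The resulting densities $p,p'$ of the interior grid values satisfy
\[
p(z\wedge z')\,p'(z\vee z')\ge p(z)\,p'(z')\qquad\text{for all }z,z',
\]
because this inequality holds separately for each Gaussian factor, each constraint and the linear tilt. By Preston's theorem \cite{Preston}, this condition implies that $p'$ stochastically dominates $p$. As the mesh tends to zero, \eqref{eq:touch} and dominated convergence give \eqref{eq:mon}.

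Let $\bbP,\bbP'$ be two limit points of the zero boundary measures, and let $F$ as above depend on finitely many values $X_i(t)$. Let $x,y\to0$ in \eqref{eq:mon}, and use properties (1) and (2) of $\bbP$. This gives $\bbE^0_{n;\ell,r}F\le\bbE F$ for all large $n,-\ell,r$. Hence $\bbE'F\le\bbE F$, and by symmetry equality holds. Such functions determine a measure on $\Omega$, so $\bbP=\bbP'$. A time translate of a limit point is again a limit point, so the limit is stationary. \qed

\subsection{\bf Further directions}
The geometric form of the tilts plays almost no role in Theorem~\ref{thm:tight}. Suppose only that $\rho_i>0$ and $\sum_i\rho_i^{-1/3}<\infty$. Lemma~\ref{lem:mp} then holds with $\rho_k^{-1/3}$ in place of $\lambda^{-k/3}$, and the same two barriers give $m_k\le\ep+C$ and
\[
|m_k(t)-m_k(s)|\le\ep+b|t-s|+C\sum_j\min\{\rho_j^{-1/3},b^{-1/2}\}\qquad\text{for all }b>0.
\]
The sum tends to zero as $b\to\infty$, so tightness persists, for instance when $\rho_i=i^p$ with $p>3$. We do not know the optimal growth condition. It would also be interesting to find a version of Lemma~\ref{lem:mp} for the random walk ensembles of \cite{HKS}.

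\begin{thebibliography}{99}

\bibitem{BCG} M.~Basu Roy Chowdhury, P.~Caputo and S.~Ganguly. Characterizing Gibbs states for area-tilted Brownian lines. \emph{Ann. Probab.} 53:2196--2255, 2025.

\bibitem{Bil} P.~Billingsley. \emph{Convergence of Probability Measures}. Second edition, Wiley, 1999.

\bibitem{Borell} C.~Borell. Convex measures on locally convex spaces. \emph{Ark. Mat.} 12:239--252, 1974.

\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22:366--389, 1976.

\bibitem{CG} P.~Caputo and S.~Ganguly. Uniqueness, mixing, and optimal tails for Brownian line ensembles with geometric area tilt. \emph{Probab. Math. Phys.} 6:195--239, 2025.

\bibitem{CIW18} P.~Caputo, D.~Ioffe and V.~Wachtel. Confinement of Brownian polymers under geometric area tilts. \emph{Electron. J. Probab.} 24, no.~37, 2019.

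\bibitem{CIW19} P.~Caputo, D.~Ioffe and V.~Wachtel. Tightness and line ensembles for Brownian polymers under geometric area tilts. In \emph{Statistical Mechanics of Classical and Disordered Systems}, Springer, 2019. Numbering refers to arXiv:1906.06533.

\bibitem{CH} I.~Corwin and A.~Hammond. Brownian Gibbs property for Airy line ensembles. \emph{Invent. Math.} 195:441--508, 2014.

\bibitem{Dau} D.~Dauvergne. Wiener densities for the Airy line ensemble. \emph{Proc. Lond. Math. Soc.} 129, 2024.

\bibitem{DS} D.~Dauvergne and F.~Syed. Bulk heights of the KPZ line ensemble. arXiv:2602.06876.

\bibitem{DLZ} A.~Dembo, E.~Lubetzky and O.~Zeitouni. On the limiting law of line ensembles of Brownian polymers with geometric area tilts. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60(1), 2024.

\bibitem{GW} S.~Ganguly and V.~Winstein. Correlation decay in area-tilted line ensembles. arXiv:2608.05089.

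\bibitem{Harge} G.~Harg\'e. A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces. \emph{Probab. Theory Related Fields} 130:415--440, 2004.

\bibitem{HKS} M.~Hegde, Y.~H.~Kim and C.~Serio. Scaling limit and tail bounds for a random walk model of SOS level lines. arXiv:2502.10384.

\bibitem{HY} J.~Huang and Z.~Yang. Concentration of the half-space Airy line ensembles. arXiv:2611.31718.

\bibitem{Prekopa} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34:335--343, 1973.

\bibitem{Preston} C.~J.~Preston. A generalization of the FKG inequalities. \emph{Comm. Math. Phys.} 36:233--241, 1974.

\bibitem{Serio} C.~Serio. Scaling limit for line ensembles of random walks with geometric area tilts. arXiv:2302.12817.

\bibitem{Wu} X.~Wu. Applications of optimal transport to Dyson Brownian motions and beyond. arXiv:2412.17389.

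\end{thebibliography}
\end{document}
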